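# Closed clones, naturality, and the η-law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saville's theorem on the simply-typed λ-calculus without products states that its models, the closed clones, are equivalent to *SK-categories*: categories with internal homs and natural combinators $S$ and $K$ satisfying seven axioms. We show that these axioms do not imply the η-law, so the theorem fails as stated. We prove the equivalence for a system of four axioms, and show that the four are independent.

We then show that $S$ and all the axioms can be replaced by a universal property. It follows that a closed clone is determined by its unary and nullary maps together with its internal hom functor. Finally, we extend the equivalence to arbitrary clone homomorphisms and their transformations, and show that a functor preserving the ordered fragment of the calculus must also preserve weakening, contraction, and exchange.

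**Keywords:** categorical semantics · abstract clones · lambda calculus · combinatory logic · closed categories · codensity

## 1 Introduction

A cartesian closed category can be defined without writing down a single coherence axiom. Products and exponentials are given by universal properties, and these account for every equation of the simply-typed λ-calculus [11]. Once product types are removed this description is no longer available, because the universal property of an exponential mentions a product.

The remaining calculus $\Lambda^{\to}$ has a direct multi-ary semantics in *closed clones*. To obtain a semantics in ordinary categories, Saville [15] introduced *SK-categories*, modelled on the closed categories of Eilenberg & Kelly [5]. An SK-category has an internal hom functor and natural transformations $S$ and $K$, subject to seven axioms. The main theorem of [15, §8] states that the canonical functor from strict closed clones to SK-categories is invertible.

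This leaves two questions. First, are these the right axioms? Second, are axioms needed at all, or can the models of $\Lambda^{\to}$ be recognised by a universal property?

**This paper.** We answer both questions. The seven axioms are too weak: we construct an SK-category in which the η-law fails, and which therefore comes from no closed clone. In place of the theorem of [15] we prove one that is stronger in three ways.

1. Four axioms suffice, and none of them follows from the others (Theorems 17 and 16).
2. These axioms, together with the existence of $S$, are equivalent to a universal property: the empty context is terminal and two-variable contexts are products, in a category built from the internal hom alone. The map $S$ is then unique, and $K$ is unique up to a unique automorphism (Theorem 17 and Proposition 7).
3. The equivalence covers all clone homomorphisms, whether or not they preserve exponentials, and all transformations between them (Theorem 18).

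We also show that closed clones form a full subcategory of closed multicategories (Theorem 19). The positive results rest on one observation: although $\Lambda^{\to}$ has no product types, it has enough pairing that naturality with respect to *unary* maps forces compatibility with all multimaps.

**Outline.** Section 2 states the axioms, and Section 3 introduces the universal property and builds a clone from it. Jacobs [9] also models $\Lambda^{\to}$ by universal properties, but takes the category of contexts as part of the data. Here that category is computed from the internal hom.

In Section 4 we derive the universal property from the four axioms. The individual axioms are not new. Two are Saville's, and two are unit laws for closed categories ([5]; (c2) and (c3) in [19]). That finitely many equations can enforce extensionality goes back to Curry ([3], [2, §7.3]), and Altenkirch *et al.* [1] give a typed algebraic account. Our way of lifting application to longer contexts follows Freyd [6] and Selinger [17]. In the untyped setting, Scott [16] and Hyland [8] use Church pairs to recover a model from its monoid of unary terms. There the product of two types is a retract of a type. This can fail in the typed setting, and Lemma 9 is our replacement.

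Section 5 contains the counterexample and the independence proof, and Section 6 the main equivalence. Its two-dimensional part is a cartesian, unit-free analogue of Manzyuk's theorem [12], with the difference that 2-cells need no compatibility axioms. Recent work relates substructural combinatory algebras to closed, semi-closed, or weakly closed operads [7, 10, 4, 13]. That work takes application as given, whereas we ask what the unary maps determine.

**Technical preliminaries.** We write $\Gamma,\Delta$ for finite lists and $\diamond$ for the empty list. A *clone* $\mathbb C$ has a set of sorts, sets of multimaps $\mathbb C(\Gamma;B)$, projections $p_i\in\mathbb C(A_1,\dots,A_n;A_i)$, and an associative substitution $t[u_1,\dots,u_n]$ with $p_i[u_1,\dots,u_n]=u_i$ and $t[p_1,\dots,p_n]=t$. It is *closed* if it has sorts $[A,B]$ and multimaps $\mathrm{eval}:[A,B],A\to B$ for which
$$t\mapsto \mathrm{eval}\big[t[p_1,\dots,p_n],p_{n+1}\big]\;:\;\mathbb C(\Gamma;[A,B])\to\mathbb C(\Gamma,A;B)$$
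has an inverse $\Lambda$. It is *strict* if every $\Lambda$ is an identity. The category $\mathbf{ClClone}$ consists of closed clones and the homomorphisms preserving $[-,=]$ and $\mathrm{eval}$. We put $[\diamond;B]=B$ and $[\Gamma,A;B]=[\Gamma;[A,B]]$.

We use two standard facts recorded in [15, §§5, 7.1], neither of which is affected by our counterexample. Every closed clone is isomorphic to a strict one. The terms of $\Lambda^{\to}$ over a signature, modulo βη, form the free closed clone, so we may calculate in any closed clone using λ-terms.

## 2 SK-categories and extensionality

We begin by separating the data of an SK-category from its axioms.

**Definition 1.** A *K-category* is a small category $\mathcal C$ with functors $[-,=]:\mathcal C^{\mathrm{op}}\times\mathcal C\to\mathcal C$ and $U:\mathcal C\to\mathbf{Set}$ such that $U\circ[-,=]=\mathcal C(-,=)$, and maps $K:B\to[A,B]$ natural in $B$ and extranatural in $A$:
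$$[1,g]\circ K=K\circ g,\qquad [f,1]\circ K=K .$$
A *raw SK-category* has in addition maps $S:[X,[A,B]]\to[[X,A],[X,B]]$ natural in $A,B$ and dinatural in $X$:
$$S\circ[1,[f,g]]=[[1,f],[1,g]]\circ S,\qquad [1,[c,1]]\circ S=[[c,1],1]\circ S\circ[c,1].$$

For $f:A\to B$ and $a\in UA$ we write $f(a)$ for $(Uf)(a)$. Elements of $U[A,B]$ are morphisms, so this notation can be iterated. In particular, for $f:X\to[A,B]$ and $g:X\to A$ we have a morphism
$$f*g:=S(f)(g):X\to B .$$
We shall consider the following equations, each imposed at all types.

$$
\begin{array}{ll}
(\mathrm S)& [S,1]\circ S\circ[1,S]\circ S=[1,S]\circ S\circ[1,S]\quad\text{on }[X,[A,[B,C]]]\\
(\mathrm K)& S\circ[1,K]=K\;:\;[X,B]\to[[X,A],[X,B]]\\
(\mathrm I)& S(K(\mathrm{id}_B))=\mathrm{id}_{[A,B]}\\
(\eta)& (S\circ K)*K(\mathrm{id}_A)=\mathrm{id}_{[A,B]}\\[2mm]
(1)& (f*g)(a)=f(a)(g(a))\\
(2)& K(b)(a)=b\\
(4)& K(g)*f=g\circ f\\
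(6)& [K,1]\circ S\circ K=[1,K]\;:\;[A,B]\to[A,[X,B]]
\end{array}
$$

The numbering is that of [15], where (S) and (K) are axioms (5) and (7). The definition there also includes maps $\varepsilon:U[A,B]\times UA\to UB$. Their naturality, together with axiom (3), which says $\varepsilon(\mathrm{id},a)=a$, is equivalent to $\varepsilon(f,a)=f(a)$. We therefore omit both.

**Definition 2.** A raw SK-category is an *SK-category* [15] if it satisfies (1), (2), (4), (6), (S), and (K). It is an *extensional SK-category* if it satisfies (S), (K), (I), and (η).

Theorem 17 will show that extensional SK-categories are indeed SK-categories.

**Example 3** ([15]). A strict closed clone $\mathbb C$ determines a raw SK-category $\mathrm N\mathbb C$. Its morphisms are the unary multimaps, $U=\mathbb C(\diamond;-)$, and
$$[f,g]=\lambda hx.\,g(h(fx)),\qquad K=\lambda xy.\,x,\qquad S=\lambda fgx.\,fx(gx).$$
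All eight equations hold in $\mathrm N\mathbb C$, since each is a βη-equality.

## 3 A universal property for contexts

Fix a K-category $\mathcal C$. A context $\Gamma$ need not be represented by an object, but it always determines a functor
$$P_\Gamma:=U[\Gamma;-]:\mathcal C\to\mathbf{Set},$$
which we think of as the terms in context $\Gamma$. Thus $P_\diamond=U$ and $P_A=\mathcal C(A,-)$. We write $f(t)$ for $(P_\Gamma f)(t)$.

The sets $P_{\Gamma,A}B$ and $P_\Gamma[A,B]$ are equal. To keep track of which is meant, we write $\Lambda$ for the identity map from the first to the second, so that $\Lambda(f(t))=[1,f](\Lambda t)$. Iterating $\Lambda$ sends $t\in P_\Gamma B$ to an element $\hat t\in U[\Gamma;B]$.

Define *weakening* $w:P_\Gamma\Rightarrow P_{\Gamma,A}$ by $\Lambda(wt)=K(t)$. Iterating it gives a natural transformation $b\mapsto b^\Gamma:U\Rightarrow P_\Gamma$, whose values we call *constants*. Define the *last variable* $v\in P_{\Gamma,A}A$ by $\Lambda v=\mathrm{id}_A^\Gamma$. The *projections* $p_i$ of $\Gamma,A$ are the weakenings of those of $\Gamma$, followed by $v$. For example, a morphism $f$ satisfies $\Lambda(f(v))=f$, and the projections of a two-element list satisfy $\hat p_1=K$ and $\hat p_2=K(\mathrm{id})$.

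A morphism $c:X'\to X$ induces $\sigma_c:P_{\Gamma,X}\Rightarrow P_{\Gamma,X'}$ by $\Lambda(\sigma_cs)=[c,1](\Lambda s)$. Extranaturality of $K$ and the equation $[c,1](\mathrm{id})=[1,c](\mathrm{id})$ give
$$\sigma_c(wt)=wt,\qquad \sigma_c(v)=c(v).\tag{3.1}$$

**Definition 4.** A K-category is *cartesian* if, for every $\Delta$:

- **(C0)** there is exactly one natural transformation $P_\diamond\Rightarrow P_\Delta$;
- **(C2)** for all $t\in P_\Delta A$ and $u\in P_\Delta B$ there is exactly one natural transformation $h_{t,u}:P_{A,B}\Rightarrow P_\Delta$ sending $p_1$ to $t$ and $p_2$ to $u$.

To see this as a universal property, let $\mathrm{Ctx}(\mathcal C)$ be the category whose objects are lists and whose maps $\Delta\to\Gamma$ are the natural transformations $P_\Gamma\Rightarrow P_\Delta$. It depends only on $\mathcal C$, $[-,=]$, and $U$, and by the Yoneda lemma it contains $\mathcal C$ as a full subcategory. The two conditions say that $\diamond$ is terminal and that the list $A,B$ is the product of $A$ and $B$.

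Let $\mathrm{eval}\in P_{[A,B],A}B$ be given by $\Lambda\,\mathrm{eval}=v$. In a cartesian K-category we define application by $t\cdot u:=h_{t,u}(\mathrm{eval})$.

**Lemma 5.** *In a cartesian K-category, every $t\in P_{\Gamma,A}B$ satisfies $t=w(\Lambda t)\cdot v$. Moreover, for all $\Gamma=A_1,\dots,A_n$ and $\Delta$, evaluation at the projections is a bijection*
$$\mathrm{Nat}(P_\Gamma,P_\Delta)\cong\textstyle\prod_{i=1}^nP_\Delta A_i .$$

We may therefore define $t[u_1,\dots,u_n]$ to be the image of $t$ under the unique natural transformation sending each $p_i$ to $u_i$.

**Proposition 6.** *Every cartesian K-category $\mathcal C$ is the underlying K-category of $\mathrm N\mathbb C$ for exactly one strict closed clone $\mathbb C=\mathrm Q\mathcal C$. Its multimaps are $P_\Gamma B$, with the projections, substitution, and evaluation just defined.*

The choice of $K$ matters no more than a choice of product projections.

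**Proposition 7.** *Suppose $K$ and $K'$ both make $(\mathcal C,[-,=],U)$ a cartesian K-category. There is a unique natural automorphism $\theta$ of $[-,=]$ with $U\theta=\mathrm{id}$ and $\theta\circ K=K'$. The two associated clones are isomorphic as clones.*

## 4 Cartesian structure from combinators

We have not yet seen that Definition 4 has any examples. Even for $\mathrm N\mathbb C$, it asserts that there are no natural transformations $P_\Gamma\Rightarrow P_\Delta$ other than substitutions. In this section we prove this for every extensional SK-category.

In a raw SK-category, define application $P_\Gamma[A,B]\times P_\Gamma A\to P_\Gamma B$ by induction on $\Gamma$:
$$t\cdot u:=t(u)\ \text{ if }\Gamma=\diamond,\qquad \Lambda(t\cdot u):=S(\Lambda t)\cdot\Lambda u\ \text{ otherwise.}$$
Application associates to the left. We shall see that it agrees with that of Section 3.

**Lemma 8.** *In an extensional SK-category the following hold in every context $\Gamma$:*

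- (a) $[f,g](t)\cdot u=g(t\cdot f(u))$, *and each $\sigma_c$ preserves application;*
- (b) $f^\Gamma\cdot u=f(u)$;
- (c) $K(t)\cdot u=t$;
- (d) $S(t)\cdot u\cdot r=t\cdot r\cdot(u\cdot r)$;
- (e) $(f*g)(r)=f(r)\cdot g(r)$ *and* $K(b)(r)=b^\Gamma$;
- (f) $\Lambda(wt\cdot v)=t$.

We would like to store a function $t$ and its argument $u$ in a single term. In general $u$ cannot be recovered from such a term, but its double dual $\lambda k.\,ku$ can, and this is enough. Put $F=[A,B]$ and $Y=[[F,F],B]$, and define
$$\tau:=S(\mathrm{id}_F)\circ K:A\to[F,B],$$
$$\pi_1:=\big[[1,K]\circ\tau,\,1\big]:Y\to[A,B],\qquad \pi_2:=[K,1]:Y\to[F,B].$$

**Lemma 9.** *In an extensional SK-category, let $t\in P_\Gamma[A,B]$ and $u\in P_\Gamma A$, and put $q:=\Lambda(v\cdot wt\cdot wu)\in P_\Gamma Y$. Then*
$$\pi_1(q)=t,\qquad\pi_2(q)=\tau(u),\qquad \tau(u)\cdot t=t\cdot u .$$

**Proposition 10.** *Every extensional SK-category is cartesian, with $h_{t,u}(s)=\hat s(t)\cdot u$. In particular, the two definitions of application agree.*

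*Proof.* Let $h:P_\Gamma\Rightarrow P_\Delta$ be natural. Put $m:=\pi_2*\pi_1$, so that $m(r)=\pi_2(r)\cdot\pi_1(r)$ in every context by Lemma 8(e). With $q$ as in Lemma 9,
$$h(t\cdot u)=h(m(q))=m(hq)=\pi_2(hq)\cdot\pi_1(hq)=\tau(hu)\cdot ht=ht\cdot hu .$$
Similarly, $h(b^\Gamma)=h\big(K(b)(b^\Gamma)\big)=K(b)\big(h(b^\Gamma)\big)=b^\Delta$. Taking $\Gamma=\diamond$ gives (C0).

By Lemma 8(f), each $s\in P_{A,B}C$ equals $\hat s(p_1)\cdot p_2$. A natural transformation sending $p_1,p_2$ to $t,u$ must therefore send $s$ to $\hat s(t)\cdot u$. Conversely, this formula is natural by (a). It sends $p_1$ to $K(t)\cdot u=t$, and $p_2$ to $K(\mathrm{id})(t)\cdot u=\mathrm{id}^\Delta\cdot u=u$. This proves (C2). ∎

With Lemma 5, this says that the types of a closed clone are codense in its category of contexts. The same argument applies to the *algebras* of a clone, that is, to families of sets $M(A)$ with an operation for each multimap, compatible with projections and substitution.

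**Corollary 11.** *A family of functions between two algebras of a closed clone is a homomorphism as soon as it commutes with the unary operations.*

*Proof.* We may assume the clone $\mathbb C$ is strict. Application in $\mathrm N\mathbb C$ is the application of $\mathbb C$, since the latter satisfies the same recursion. Lemma 9 with $t=p_1$, $u=p_2$, and Lemma 8(e) with $r=v$, are then equations between multimaps, so they hold in every algebra. The first paragraph of the preceding proof now shows that the family preserves application and constants. Every multimap $t$ equals $\hat t^{\,\Gamma}\cdot p_1\cdots p_n$, so the family preserves all operations. ∎

Weakening is natural, so it too preserves application. This is the content of axiom (6), which is why we did not have to assume it. If one does assume it, the pairing argument yields (I) instead.

**Proposition 12.** *An SK-category satisfying (η) also satisfies (I), and so is extensional.*

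## 5 Independence of the axioms

Countermodels are easier to describe through a left adjoint to the internal hom. Let $\mathcal E$ be a category with a terminal object $\mathbf 1$, bifunctors $\otimes$ and $[-,=]$, and a natural bijection $\mathcal E(X\otimes A,B)\cong\mathcal E(X,[A,B])$. Suppose we have natural transformations
$$\ell:\mathbf 1\otimes V\xrightarrow{\cong}V,\qquad \pi:X\otimes V\to X,\qquad \delta:(X\otimes Y)\otimes V\to(X\otimes V)\otimes(Y\otimes V).$$
Put $U=\mathcal E(\mathbf 1,-)$. Let $K$ be the transpose of $\pi$, and $S$ the double transpose of $\mathrm{ev}\circ(\mathrm{ev}\otimes\mathrm{ev})\circ\delta$, where $\mathrm{ev}$ is the counit. The map $\ell$ gives a natural bijection $U[A,B]\cong\mathcal E(A,B)$. Transporting the hom-sets along it, we obtain a raw SK-category. Finally, put
$$\rho:=(\ell\otimes\pi)\,\delta_{\mathbf 1,\mathbf 1,X}\,(\ell^{-1}\otimes 1)\,\ell^{-1}:X\to X\otimes \mathbf 1.$$

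**Lemma 13.** *This raw SK-category satisfies (1) and (2), and it satisfies (4) if it satisfies (I). Each remaining axiom is equivalent to the equation beside it:*
$$
\begin{array}{llll}
(\mathrm S)&(\delta\otimes\delta)\,\delta\,(\delta\otimes1)=\delta\,(\delta\otimes1)\,\delta\qquad&(\mathrm K)&\pi\,\delta=\pi\otimes1\\
(\mathrm I)&\ell\,(\pi\otimes1)\,\delta_{\mathbf 1,Y,V}=\ell\otimes1&(6)&(\pi\otimes\pi)\,\delta=\pi\\
(\eta)&(\pi\otimes\ell)\,\delta_{X,\mathbf 1,V}\,(\rho\otimes1)=\mathrm{id}.
\end{array}
$$

We apply this to a cartesian product distorted by an endofunctor, in the spirit of the skew structures of [18, 19]. The next two examples are large categories. To obtain small ones, restrict to a small full subcategory containing the objects mentioned and closed under the structure.

**Example 14.** Let $\mathcal E$ be the category of presheaves on finite sets, and let $D$ be represented by $2=\{0,1\}$. The functor $(-)^D$ is precomposition with $-\times2$, so it has a right adjoint $R$, given by Kan extension. Put
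$$X\otimes A:=X^D\times A,\qquad [A,B]:=R(B^A).$$
Choose a binary operation $\triangleright$ and a unary operation $\gamma$ on $2$, and hence on $D$. In the internal language of the cartesian closed category $\mathcal E$, an element of $(X\otimes Y)\otimes V$ is a triple $(x,y,a)$ with $x:(X^D)^D$, $y:Y^D$, and $a:V$. Let $\ell$ be the second projection, let $\pi(x,a)=x(1)$, and let
$$\delta(x,y,a)=\Big(\lambda j.\big(\lambda i.\,x(j\triangleright i,\,j),\ a\big),\ \big(\lambda i.\,y(\gamma i),\ a\big)\Big).$$
The equations of Lemma 13 become the following identities in $2$; the calculation is in the appendix.

| Axiom | Equivalent identities |
|---|---|
| (S) | $j\triangleright(k\triangleright i)=(j\triangleright k)\triangleright(j\triangleright i)$, $\;j\triangleright\gamma i=\gamma i$, $\;\gamma(k\triangleright i)=\gamma k\triangleright\gamma i$, $\;\gamma\gamma i=\gamma i$ |
| (K) | $1\triangleright i=i$ |
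| (I) | $\gamma i=i$ |
| (η) | $j\triangleright1=j$ |
| (6) | $j\triangleright1=1$, $\;\gamma1=1$ |

**Example 15.** Consider sets equipped with an idempotent endomap $k$, and functions commuting with $k$. Let $UA$ be the set of fixed points, and let $[A,B]$ be the set of morphisms, with $k$ the identity. Put
$$K(b)(a)=kb,\qquad S(f)(g)(x)=f(x)(g(x)).$$
The map $S(f)(g)$ commutes with $k$ because $f(kx)=f(x)$. Naturality of $K$ holds because morphisms commute with $k$, and extranaturality is clear. The functor $[-,=]$, the maps $S$, and the maps $K$ out of an internal hom are given by their usual set-theoretic formulas. Hence $S$ is (di)natural, and (S), (I), and (η) hold. However, applying the two sides of (K) successively to $\mathrm{id}_A$, $\mathrm{id}_A$, and $x\in A$ gives $kx$ and $x$. So (K) fails at any $A$ with $k\neq\mathrm{id}$.

**Theorem 16.** *(i) There is an SK-category that is not isomorphic to $\mathrm N\mathbb C$ for any strict closed clone $\mathbb C$.*

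*(ii) For each of (S), (K), (I), and (η), there is a raw SK-category in which that axiom fails and the other three hold.*

*Proof.* In Example 14 take $j\triangleright i=i$ and $\gamma=\mathrm{id}$. Then (S), (K), (I), and (6) hold, so by Lemma 13 this is an SK-category. But (η) fails, whereas it holds in every $\mathrm N\mathbb C$. This proves (i) and one case of (ii).

Now take $j\triangleright i=\min(j,i)$, so that (K) and (η) hold. If $\gamma$ is constantly $0$, then (S) holds and (I) fails. If $\gamma=\mathrm{id}$, then (I) holds and (S) fails. Example 15 is the remaining case. ∎

Part (i) contradicts the main theorem of [15, §8]. The gap is in the verification of the clone laws: for the substitution constructed there, the unit law $\mathrm{eval}[p_1,p_2]=\mathrm{eval}$ is exactly (η).

## 6 The categorical models of $\Lambda^{\to}$

We can now describe the categories that arise from closed clones.

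**Theorem 17.** *For a K-category $\mathcal C$, the following are equivalent:*

- (a) *$\mathcal C$ underlies $\mathrm N\mathbb C$ for a strict closed clone $\mathbb C$;*
- (b) *some $S$ makes $\mathcal C$ an SK-category satisfying (η);*
- (c) *some $S$ makes $\mathcal C$ a raw SK-category satisfying (S), (K), (I), and (η);*
- (d) *$\mathcal C$ is cartesian.*

*The clone in (a) is unique, and the only $S$ satisfying (b) or (c) is that of $\mathrm N\mathbb C$.*

*Proof.* The implications (a) ⇒ (b) ⇒ (c) ⇒ (d) ⇒ (a) are Example 3 and Propositions 12, 10, and 6. The last also gives uniqueness of $\mathbb C$. If $S$ satisfies (c), its application is that of $\mathbb C=\mathrm Q\mathcal C$, by Proposition 10. Lemma 8(d) then gives $S(p_1)\cdot p_2\cdot p_3=p_1\cdot p_3\cdot(p_2\cdot p_3)$ in $\mathbb C$, so $S=\lambda fgx.\,fx(gx)$. ∎

We turn to morphisms. An *SK-functor* [15] is a functor $F$ with natural transformations $\phi:F[A,B]\to[FA,FB]$ and $\psi:U\Rightarrow UF$ such that
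$$\phi(\psi f)=Ff,\qquad \phi\circ FK=K,\qquad [1,\phi]\circ\phi\circ FS=[\phi,1]\circ S\circ[1,\phi]\circ\phi.\tag{6.1}$$
The further axiom for $\varepsilon$ in [15] follows from the first of these and naturality of $\psi$. An SK-functor is *strict* if $\phi=\mathrm{id}$. The composite of $(F,\phi,\psi)$ and $(G,\phi',\psi')$ is $(GF,\ \phi'\circ G\phi,\ \psi'\circ\psi)$.

A *transformation* between clone homomorphisms $\Phi,\Psi:\mathbb C\to\mathbb D$ is a family of unary maps $\alpha_A:\Phi A\to\Psi A$ such that
$$\alpha_B[\Phi t]=(\Psi t)\big[\alpha_{A_1}[p_1],\dots,\alpha_{A_n}[p_n]\big]$$
for every $t:A_1,\dots,A_n\to B$.

**Theorem 18.** *The construction $\mathrm N$ is an isomorphism between the 2-categories of*

1. *strict closed clones, arbitrary clone homomorphisms, and transformations;*
2. *extensional SK-categories, SK-functors, and arbitrary natural transformations between the underlying functors.*

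*Homomorphisms preserving the closed structure correspond to strict SK-functors. Hence $\mathbf{ClClone}$ is equivalent to the category of extensional SK-categories and strict SK-functors.*

In particular, the syntax of $\Lambda^{\to}$ over a signature gives the free extensional SK-category on that signature.

A clone $\mathbb C$ has an underlying multicategory $\mathrm M\mathbb C$ with the same multimaps, in which composition concatenates contexts [15, §3]. Passing to $\mathrm M\mathbb C$ forgets weakening, contraction, and exchange, and in general this loses information. For example, the multicategory underlying the clone of linear combinations over a ring does not remember addition (*cf.* [14]). For closed clones nothing is lost. Write $\mathbf{ClMulticat}$ for the category of closed multicategories and functors strictly preserving $[-,=]$, $\mathrm{eval}$, and $\Lambda$.

**Theorem 19.** *The functor $\mathrm M:\mathbf{ClClone}\to\mathbf{ClMulticat}$ is full and faithful. A closed multicategory underlies at most one closed clone.*

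Finally, the universal property gives a short proof of the comparison with cartesian closed categories sought in [15].

**Corollary 20.** *Let $\mathcal C$ be an extensional SK-category in which $U$ is representable and every $[A,-]$ has a left adjoint $-\otimes A$. Then $\mathcal C$ is cartesian closed, with products $X\otimes A$ and exponentials $[A,B]$.*

*Proof.* In $\mathrm{Ctx}(\mathcal C)$, the object representing $U$ is isomorphic to $\diamond$, and $X\otimes A$ is isomorphic to the list $X,A$. They are therefore a terminal object and a product, both there and in the full subcategory $\mathcal C$. The projections are the transposes of $K$ and $K(\mathrm{id})$, which are natural in $X$. So $-\times A\cong-\otimes A$ is left adjoint to $[A,-]$. ∎

Extensionality is needed here too. The SK-category of Theorem 16(i) satisfies the other hypotheses, but $D\otimes\mathbf 1\cong D^D$ has four global elements while $D$ has two.

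## A Omitted proofs

### A.1 Section 3

*Proof of Lemma 5.* By the uniqueness in (C0) and (C2), every natural transformation $P_\Gamma\Rightarrow P_\Delta$ preserves constants and application.

Let $t\in P_{\Gamma,A}B$. The Yoneda lemma gives $g:P_{[A,B]}\Rightarrow P_\Gamma$ with $g(v)=\Lambda t$. Whiskering with $[A,-]$ gives $g':P_{[A,B],A}\Rightarrow P_{\Gamma,A}$ with $\Lambda(g's)=g(\Lambda s)$. Now $g$ sends
$$\Lambda\,\mathrm{eval}=v,\qquad\Lambda p_1=K(v),\qquad\Lambda p_2=\mathrm{id}_A^{[A,B]}$$
to $\Lambda t$, $K(\Lambda t)$, and $\mathrm{id}_A^\Gamma$. So $g'$ sends $\mathrm{eval},p_1,p_2$ to $t,\,w(\Lambda t),\,v$. By (C2), $t=w(\Lambda t)\cdot v$.

For $s\in P_{Z,A}B$ this reads $s=\hat s(p_1)\cdot p_2$, whence $h_{t,u}(s)=\hat s(t)\cdot u$. Also $K(b)(v)=b^Z$ in $P_Z$, and applying the Yoneda map $v\mapsto t$ gives $K(b)(t)=b^\Delta$. Taking $s$ to be $p_1$, $p_2$ (with $t=u$), and $f(\mathrm{eval})$, for which $\hat s$ is $K$, $K(\mathrm{id})$, and $[1,f]$, we obtain
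$$K(t)\cdot u=t,\qquad \mathrm{id}^\Delta\cdot u=u,\qquad[1,f](t)\cdot u=f(t\cdot u).\tag{A.1}$$

The bijection for $\Gamma=\diamond$ is (C0). For the inductive step, we show that $h\mapsto(h\circ w,\,hv)$ is a bijection
$$\mathrm{Nat}(P_{\Gamma,A},P_\Delta)\to\mathrm{Nat}(P_\Gamma,P_\Delta)\times P_\Delta A.$$
It is injective because $ht=h(w\Lambda t)\cdot hv$. Given a pair $(g,u)$, put $ht:=g(\Lambda t)\cdot u$. The three equations (A.1) say respectively that $h\circ w=g$, that $hv=u$, and that $h$ is natural. ∎

*Proof of Proposition 6.* The law $p_i[u_1,\dots,u_n]=u_i$ holds by definition. The other two clone laws each compare two natural transformations that agree on projections, so they follow from Lemma 5. Likewise $wt=t[p_1,\dots,p_n]$. The equation $t=w(\Lambda t)\cdot v$ then says that $\mathrm Q\mathcal C$ is strict closed.

We check that $\mathrm{NQ}\mathcal C$ has the original K-category structure. By naturality, $f(v)[t]=f(t)$, so composition and $U$ are recovered. So is $K$, since $K=\hat p_1$. The last equation of (A.1) recovers $[1,f]$. By (3.1), $\sigma_f(\mathrm{eval})=p_1\cdot f(p_2)$, and by definition $\Lambda\Lambda\sigma_f(\mathrm{eval})=[f,1]$. This recovers $[f,1]$.

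Suppose $\mathcal C$ also underlies $\mathrm N\mathbb C$. Strictness gives $\mathbb C(\Gamma;B)=P_\Gamma B$. The equations
$$\Lambda(f(t))=[1,f](\Lambda t),\qquad\Lambda(wt)=K(t),\qquad\Lambda v=\mathrm{id}^\Gamma,\qquad\Lambda\,\mathrm{eval}=v$$
hold for the corresponding operations of $\mathbb C$, by βη. So, by induction on $\Gamma$, the two clones have the same action of unary maps, the same projections, and the same evaluation. Substitution of $u_1,\dots,u_n$ in $\mathbb C$ is natural and sends $p_i$ to $u_i$. By Lemma 5 it is the substitution of $\mathrm Q\mathcal C$. ∎

*Proof of Proposition 7.* By (C0) the two structures have the same constants, and hence the same $p_2\in P_{Z,A}A$. Both $(p_1,p_2)$ and $(p_1',p_2)$ are product cones in $\mathrm{Ctx}(\mathcal C)$. So $P_{Z,A}$ has a unique natural automorphism $h$ with $hp_1=p_1'$ and $hp_2=p_2$.

For $e:Z'\to Z$ and $f:A'\to A$, the transformation $U[e,[f,-]]$ sends $p_1,p_1',p_2$ to $e(p_1),e(p_1'),f(p_2)$, by the naturality conditions on $K$ and $K'$. By (C2) it commutes with $h$. Thus $h$ is an automorphism of $\mathcal C(Z,[A,B])$ natural in all three variables. By Yoneda it is composition with a unique natural automorphism $\theta$ of $[-,=]$.

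The condition $hp_1=p_1'$ says that $\theta\circ K=K'$. The condition $hp_2=p_2$ says that $K(\theta(\mathrm{id}_A))=K(\mathrm{id}_A)$ for every $Z$. Taking $Z=[A,A]$ and using (2), this is equivalent to $\theta(\mathrm{id}_A)=\mathrm{id}_A$, and so by naturality to $U\theta=\mathrm{id}$. This proves existence and uniqueness.

By Lemma 5, both clones are obtained from the objects of $\mathcal C$ inside $\mathrm{Ctx}(\mathcal C)$ by choosing finite products. The comparison maps between the two choices form an isomorphism of clones. ∎

### A.2 Section 4

*Proof of Lemma 8.* Parts (a)–(d) are proved in turn, each by induction on $\Gamma$. In the inductive steps we write $t'$ for $\Lambda t$, and so on.

(a) The base case is functoriality of $U$. For the step,
$$S\big([1,[f,g]](t')\big)\cdot u'=\big[[1,f],[1,g]\big](St')\cdot u'=[1,g]\big(St'\cdot[1,f](u')\big)=\Lambda\, g(t\cdot f(u)).$$
Using this equation and dinaturality of $S$,
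$$[c,1](St'\cdot u')=[1,[c,1]](St')\cdot u'=S\big([c,1](t')\big)\cdot[c,1](u'),$$
so $\sigma_c$ preserves application. No axiom has been used.

(b) Since $f^\Gamma=[1,f](\mathrm{id}^\Gamma)$, by (a) we may take $f=\mathrm{id}$. The base case is trivial. By (I),
$$\Lambda(\mathrm{id}^{\Gamma,X}\cdot u)=S(K(\mathrm{id}))^\Gamma\cdot u'=\mathrm{id}^\Gamma\cdot u'=u'.$$

(c) The step is $S([1,K](t'))\cdot u'=K(t')\cdot u'=t'$, by (K). For the base case, the naturality conditions give
$$K(b)\circ h=K(b),\qquad f\circ K(a)=K(f(a)),\qquad(f*g)\circ h=(f\circ h)*(g\circ h).\tag{A.2}$$
Let $b\in UB$ and $a\in UA$. Then $K(K(b)(a))=K(b)\circ K(a)=K(b)$ as maps $X\to B$, for any $X$. So it suffices to find one $X$ for which $K:B\to[X,B]$ is monic. By (A.2), any equation of the form $(f\circ K)*K(d)=\mathrm{id}_B$ exhibits $f*K(d)$ as a retraction of $K$.

Axiom (η) has this form, which settles the case where $B$ is an internal hom. For general $B$, applying (K) to $\mathrm{id}_B$ gives $S(K)=K(\mathrm{id}_B)$, where on the left $K:B\to[A,B]$. Hence
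$$K*K(a)=K(\mathrm{id}_B)(K(a))=\mathrm{id}_B$$
by the case already settled. This is again of the required form.

(d) Part (b) for contexts of length one is (4). With (A.2), and taking $K(a)$ to be an endomorphism,
$$K((f*g)(a))=(f*g)\circ K(a)=K(f(a))*K(g(a))=f(a)\circ K(g(a))=K\big(f(a)(g(a))\big).$$
Applying both ends to $a$ and using (c) gives the base case. For the step we use (a), (S), and the induction hypothesis:
$$
\begin{aligned}
\Lambda(S(t)\cdot u\cdot r)&=S\big(S([1,S](t'))\cdot u'\big)\cdot r'\\
&=([1,S]\circ S\circ[1,S])(t')\cdot u'\cdot r'\\
&=([S,1]\circ S\circ[1,S]\circ S)(t')\cdot u'\cdot r'\\
&=S\big([1,S](St')\big)\cdot Su'\cdot r'\\
&=[1,S](St')\cdot r'\cdot(Su'\cdot r')\\
&=S(St'\cdot r')\cdot(Su'\cdot r')\\
&=\Lambda\big(t\cdot r\cdot(u\cdot r)\big).
\end{aligned}
$$

(e) By (b) and naturality of constants, $(f*g)^\Gamma=S(f^\Gamma)\cdot g^\Gamma$ and $K(b)^\Gamma=K(b^\Gamma)$. Apply each to $r$ and use (b)–(d).

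(f) By (η) and (e), $t=\big((S\circ K)*K(\mathrm{id})\big)(t)=S(K(t))\cdot\mathrm{id}^\Gamma=\Lambda(wt\cdot v)$. ∎

*Proof of Lemma 9.* We refer to the parts of Lemma 8. By (b),
$$\tau(u)=S(\mathrm{id}^\Gamma)\cdot K(u)=\Lambda(v\cdot wu).$$
By (d), (b), and (c), it follows that $\tau(u)\cdot t=\mathrm{id}^\Gamma\cdot t\cdot(K(u)\cdot t)=t\cdot u$.

For any $c:X\to[F,F]$, equation (3.1) and (a) give $[c,1](q)=\Lambda(c(v)\cdot wt\cdot wu)$. Taking $c=K$,
$$\pi_2(q)=\Lambda(K(v)\cdot wt\cdot wu)=\Lambda(v\cdot wu)=\tau(u).$$
Taking $c=[1,K]\circ\tau$, and using (f) at the last step,
$$\pi_1(q)=\Lambda\big(K(\tau(v)\cdot wt)\cdot wu\big)=\Lambda(\tau(v)\cdot wt)=\Lambda(wt\cdot v)=t.\qquad∎$$

*Proof of Proposition 12.* Parts (a), (c), and (d) of Lemma 8 hold in any SK-category: the base cases of (c) and (d) are axioms (2) and (1), and their inductive steps use only (a), (K), and (S). By (a) and (6),
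$$\Lambda(wt\cdot wu)=S(K(t))\cdot K(u)=[1,K](t)\cdot u=K(t\cdot u),$$
so $w$ preserves application.

Put $e(r):=\mathrm{id}^\Gamma\cdot r$, and call $r$ *fixed* if $e(r)=r$. By (a),
$$f^\Gamma\cdot r=f(e(r))=e(f(r)).$$
Thus (b) holds for fixed arguments. Elements in the empty context are fixed, and fixed elements are closed under $w$ and under morphisms. The variable $v$ is fixed, since $\Lambda e(v)=(K(\mathrm{id})*\mathrm{id})^\Gamma=\mathrm{id}^\Gamma$ by (4). Next, $(f*g)^\Gamma=S(f^\Gamma)\cdot g^\Gamma$ and (d) give
$$e((f*g)(r))=(f^\Gamma\cdot r)\cdot(g^\Gamma\cdot r).\tag{A.3}$$
Taking $f=K(\mathrm{id})$ and $g=\mathrm{id}$, and using (4) and (c), shows that $e$ is idempotent.

Now let $\Gamma=([A,B],A)$, $t=p_1$, and $u=p_2$. Unfolding the definitions, $\Lambda\Lambda(t\cdot u)=(S\circ K)*K(\mathrm{id})$. So (η) says that $t\cdot u=\mathrm{eval}$, or equivalently that $S(K(v))\cdot\mathrm{id}^{[A,B]}=v$. Applying $w$ to the latter gives (f) for $t$.

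The proof of Lemma 9 uses (f) only for $t$, and (b) only for the arguments $K(u)$, $t$, $K(v)$, and $wt$, all of which are fixed. Its conclusions therefore hold for $t$ and $u$. By (A.3),
$$e\big((\pi_2*\pi_1)(q)\big)=e(\tau(u))\cdot e(t)=\tau(u)\cdot t=\mathrm{eval}.$$
Since $e$ is idempotent, $\mathrm{eval}$ is fixed. Hence
$$v=\Lambda e(\mathrm{eval})=S(K(\mathrm{id}))^{[A,B]}\cdot v=S(K(\mathrm{id}))(v),$$
which is (I). ∎

### A.3 Section 5

*Proof of Lemma 13.* For $t:X\to[A,B]$ and $u:Y\to A$, put $t\bullet u:=\mathrm{ev}\circ(t\otimes u):X\otimes Y\to B$. We write composition by juxtaposition, binding more tightly than $\bullet$, and let $\bullet$ associate to the left. Write $\ulcorner f\urcorner:\mathbf 1\to[A,B]$ for the name of $f$. The definitions and naturality of $\pi$, $\delta$, and $\ell$ give
$$ta\bullet ub=(t\bullet u)(a\otimes b),\qquad [f,g]t\bullet u=g(t\bullet fu),\qquad \ulcorner f\urcorner\bullet u=fu\ell,$$
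$$Kt\bullet u=t\pi,\qquad St\bullet u\bullet x=\big((t\bullet x)\bullet(u\bullet x)\big)\delta .$$
A map $t$ into an internal hom is determined by $t\bullet\mathrm{id}$, so these rules give the naturality conditions of Definition 1. They also give (1) and (2), since every tensor of copies of $\mathbf 1$ is terminal. If (I) holds, naturality gives $S(K(g))=[1,g]\circ S(K(\mathrm{id}))=[1,g]$, which implies (4).

For (S), take $f,g,h,x$ with domains $X,Y,Z,V$, and put
$$\Theta=\big((f\bullet x)\bullet(h\bullet x)\big)\bullet\big((g\bullet x)\bullet(h\bullet x)\big).$$
Then
$$
\begin{aligned}
[S,1]S[1,S]Sf\bullet g\bullet h\bullet x&=\big(S(Sf\bullet h)\bullet(Sg\bullet h)\bullet x\big)(\delta\otimes1)=\Theta\,(\delta\otimes\delta)\,\delta\,(\delta\otimes1),\\
[1,S]S[1,S]f\bullet g\bullet h\bullet x&=\big((S[1,S]f\bullet g\bullet x)\bullet(h\bullet x)\big)\delta=\Theta\,\delta\,(\delta\otimes1)\,\delta .
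\end{aligned}
$$
For (K), (6), and (I), the two sides are
$$
\begin{array}{ll}
S[1,K]f\bullet g\bullet x=(f\bullet x)\,\pi\delta,& Kf\bullet g\bullet x=(f\bullet x)(\pi\otimes1),\\
{[K,1]}SKf\bullet a\bullet x=(f\bullet a)(\pi\otimes\pi)\delta,&[1,K]f\bullet a\bullet x=(f\bullet a)\,\pi,\\
SK\ulcorner\mathrm{id}\urcorner\bullet g\bullet x=(g\bullet x)\,\ell(\pi\otimes1)\delta,\quad&\ulcorner\mathrm{id}\urcorner\bullet g\bullet x=(g\bullet x)(\ell\otimes1).
\end{array}
$$
For (η), let $r=(S\circ K)*K(\mathrm{id})$, so that $\ulcorner r\urcorner=(S\ulcorner SK\urcorner\bullet K\ulcorner\mathrm{id}\urcorner)\ell^{-1}$. Expanding $\ulcorner r\urcorner\bullet f$ gives $rf=(SKf\bullet\ulcorner\mathrm{id}\urcorner)\rho$, and hence
$$rf\bullet x=(f\bullet x)(\pi\otimes\ell)\,\delta\,(\rho\otimes1).$$

So each listed equation implies its axiom. For the converses, take $x$ and $a$ to be identities, and $f,g,h$ to be iterated transposes of identities, chosen so that the common left factor is an identity. For (S), this means that $h\bullet x$, $g\bullet x\bullet\mathrm{id}$, and $f\bullet x\bullet\mathrm{id}\bullet\mathrm{id}$ are identities. ∎

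*The calculation for Example 14.* An element of $((X\otimes Y)\otimes Z)\otimes V$ consists of families $x(i,k,j)$, $y(i,k)$, $z(i)$ and an element $a:V$, with indices listed from the outside in. Both sides of the equation for (S) land in
$$\big((X\otimes V)\otimes(Z\otimes V)\big)\otimes\big((Y\otimes V)\otimes(Z\otimes V)\big),$$
and both put $a$ in every copy of $V$. Their other components are as follows.

| Component | $(\delta\otimes\delta)\delta(\delta\otimes1)$ | $\delta(\delta\otimes1)\delta$ |
|---|---|---|
| $X$ at $(j,k,i)$ | $x(j\triangleright(k\triangleright i),\ j\triangleright k,\ j)$ | $x((j\triangleright k)\triangleright(j\triangleright i),\ j\triangleright k,\ j)$ |
| first $Z$ at $(j,i)$ | $z(j\triangleright\gamma i)$ | $z(\gamma i)$ |
| $Y$ at $(k,i)$ | $y(\gamma(k\triangleright i),\ \gamma k)$ | $y(\gamma k\triangleright\gamma i,\ \gamma k)$ |
| second $Z$ at $i$ | $z(\gamma\gamma i)$ | $z(\gamma i)$ |

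The map $\rho$ sends an element to the constant family. The remaining equations of Lemma 13 therefore read:

- (K): $x(1\triangleright i,1)=x(i,1)$;
- (I): $y(\gamma i)=y(i)$;
- (η): $x(j\triangleright1)=x(j)$, for $x:X^D$;
- (6): $x(j\triangleright1,j)=x(1,j)$ and $y(\gamma1)=y(1)$.

So the identities listed in Example 14 are sufficient. To see that they are necessary, take $X=Y=Z=D$ and $V=\mathbf 1$, let each family be the projection onto its first index, and use faithfulness of the Yoneda embedding. ∎

### A.4 Section 6

*Proof of Theorem 18.* By Theorem 17, $\mathrm N$ is bijective on objects.

Let $\Phi:\mathbb C\to\mathbb D$ be a clone homomorphism. Let $F$ and $\psi$ be its unary and nullary parts, and put $\phi:=\Lambda\Lambda\Phi(\mathrm{eval})$. Then $F$ is a functor, $\psi$ is natural, and
$$\Phi(t\cdot u)=\phi(\Phi t)\cdot\Phi u.\tag{A.4}$$
Applying this to $t=w(\Lambda t)\cdot v$ gives
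$$\Lambda(\Phi t)=\phi(\Phi(\Lambda t)).\tag{A.5}$$
For unary $t$, this is the first equation of (6.1). It also shows that $\widehat{\Phi s}=\phi\circ F\hat s$ for binary $s$, and $\widehat{\Phi s}=[1,\phi]\circ\phi\circ F\hat s$ for ternary $s$. Now take $s$ to be
$$g(p_1\cdot f(p_2)),\qquad p_1,\qquad p_1\cdot p_3\cdot(p_2\cdot p_3),$$
so that $\hat s$ is $[f,g]$, $K$, and $S$. By (A.4), $\Phi s$ is respectively
$$Fg\big(\phi(p_1)\cdot Ff(p_2)\big),\qquad p_1,\qquad \phi\big(\phi(p_1)\cdot p_3\big)\cdot\big(\phi(p_2)\cdot p_3\big).$$
Hence $\widehat{\Phi s}$ is $[Ff,Fg]\circ\phi$, $K$, and $[\phi,1]\circ S\circ[1,\phi]\circ\phi$. Comparing the two computations gives naturality of $\phi$ and the rest of (6.1).

Conversely, given an SK-functor, define $\Phi$ to be $\psi$ on nullary maps and extend it by (A.5). Naturality of $\psi$ and $\phi$ gives $\Phi(f(t))=Ff(\Phi t)$ by induction. The second equation of (6.1) then gives $\Phi(wt)=w(\Phi t)$, and the first gives $\Phi v=v$. So $\Phi$ preserves projections, and $\Phi(b^\Gamma)=(\psi b)^{F\Gamma}$. Equation (A.4) holds in the empty context by naturality of $\psi$ and the first equation of (6.1). Inductively, writing $t'=\Lambda t$ and $u'=\Lambda u$,
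$$
\begin{aligned}
\Lambda\Phi(t\cdot u)&=\phi\big(\Phi(St'\cdot u')\big)=([1,\phi]\circ\phi\circ FS)(\Phi t')\cdot\Phi u'\\
&=([\phi,1]\circ S\circ[1,\phi]\circ\phi)(\Phi t')\cdot\Phi u'\\
&=S\big([1,\phi](\Lambda\Phi t)\big)\cdot\Lambda\Phi u=\Lambda\big(\phi(\Phi t)\cdot\Phi u\big).
\end{aligned}
$$
Write $r\odot s$ for $\phi(r)\cdot s$, associating to the left. Since $t[u_1,\dots,u_n]=\hat t^{\,\Delta}\cdot u_1\cdots u_n$, equation (A.4) gives
$$\Phi(t[u_1,\dots,u_n])=(\psi\hat t)^{F\Delta}\odot\Phi u_1\odot\dots\odot\Phi u_n .$$
Taking $u_i=p_i$ gives a formula for $\Phi t$, and substituting the $\Phi u_i$ into it returns the right-hand side above. So $\Phi$ preserves substitution.

The two constructions are mutually inverse: (A.5) recovers $\Phi$, and (A.4) with $t=p_1$, $u=p_2$ recovers $\phi$. They preserve identities, and they preserve composition because $\Lambda\Lambda\Phi'(\Phi\,\mathrm{eval})=\phi'\circ G\phi$. Moreover, $\phi=\mathrm{id}$ exactly when $\Phi$ preserves $[-,=]$ and $\mathrm{eval}$.

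Finally, a transformation is in particular natural with respect to unary maps. Conversely, let $\alpha$ be natural with respect to unary maps, and let $t:\Gamma\to B$. Composition with $\alpha$ is a family of functions between the $\mathbb C$-algebras $\mathbb D(\Phi\Gamma;\Phi-)$ and $\mathbb D(\Phi\Gamma;\Psi-)$ that commutes with unary operations. By Corollary 11 it commutes with $t$. Evaluating at $p_1,\dots,p_n$ gives the equation for a transformation. Both kinds of 2-cell are composed by the same formulas, so $\mathrm N$ is an isomorphism of 2-categories. ∎

*Proof of Theorem 19.* Faithfulness is immediate. Let $\Phi:\mathrm M\mathbb C\to\mathrm M\mathbb D$ be a map in $\mathbf{ClMulticat}$, and write $c'$ for $\Phi c$. Call a term *ordered* if it is built from multimaps of $\mathbb C$ using multicategorical composition, $\mathrm{eval}$, and $\Lambda$. An equation between ordered terms remains true in $\mathbb D$ when each multimap $c$ is replaced by $c'$.

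Fix a sort $B$, contexts $\vec x:\Gamma$ and $\vec y:\Delta$ of lengths $n$ and $m$, and a function $\sigma:\{1,\dots,n\}\to\{1,\dots,m\}$ such that $y_{\sigma i}$ has the type of $x_i$. Write $\vec y_\sigma$ for $y_{\sigma1},\dots,y_{\sigma n}$. Define multimaps of $\mathbb C$ as follows, where the body of each abstraction has type $B$:
$$Z(g)=\lambda\vec y.\,g\,\vec y_\sigma,\qquad T(\vec x)=\lambda k.\,k\,\vec x,\qquad T_\sigma(\vec y)=\lambda k.\,k\,\vec y_\sigma,$$
$$\tau(x)=\lambda g.\,g\,x,\qquad \pi_i(q)=\lambda g.\,q\,(\lambda\vec x.\,g\,x_i).$$
Regarding these and the projections as constants, we have equations between ordered terms:
$$\pi_i(T(\vec x))=\tau(p_i(\vec x)),\qquad\pi_i(T_\sigma(\vec y))=\tau(p_{\sigma i}(\vec y)),\qquad\tau(g)\;\tau(x)=g\,x,\tag{A.6}$$
$$k\;T_\sigma(\vec y)=Z\big(\lambda\vec x.\,k\;T(\vec x)\big)\,\vec y.\tag{A.7}$$

We claim that if $n=0$, or if $\Phi$ preserves projections, then $Z'$ is the corresponding multimap $Z$ of $\mathbb D$. Work in $\mathbb D$ with a variable $g:[\Phi\Gamma;\Phi B]$, and define
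$$d_{n+1}:=g\,\vec x,\qquad d_i:=\tau'(\lambda x_i.\,d_{i+1})\;\pi_i'(q),\qquad k_g:=\lambda q.\,d_1 .$$
By the image of the last equation of (A.6), if $\pi_i'(q)=\tau'(a_i)$ for all $i$, then $k_g\,q=g\,a_1\cdots a_n$. Under either hypothesis, the images of the first two equations then give
$$k_g\;T'(\vec x)=g\,\vec x,\qquad k_g\;T'_\sigma(\vec y)=g\,\vec y_\sigma .$$
Substituting $k_g$ for $k$ in the image of (A.7) yields $g\,\vec y_\sigma=Z'(g)\,\vec y$. The claim follows by η.

The case $n=0$, $m=1$ says that $\Phi K=K$. Since $\Lambda(wt)=K(t)$, the functor $\Phi$ preserves $w$. It then preserves $v$, because $\Lambda v$ is an iterated weakening of $\Lambda(\mathrm{id})$. So $\Phi$ preserves all projections, and the claim holds for every $\sigma$.

Now $t[p_{\sigma1},\dots,p_{\sigma n}]=\Lambda^{-m}(Z(\Lambda^nt))$, so $\Phi$ preserves reindexing along every $\sigma$. A substitution $t[u_1,\dots,u_n]$ is the multicategorical composite of $t$ with the $u_i$, reindexed so as to identify the $n$ copies of their common context. Hence $\Phi$ is a clone homomorphism, and $\mathrm M$ is full. The last statement follows by applying this to an identity functor. ∎
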